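\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}

\title{\bf A Converse for Network Coding\\ over Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multicast coding over a bounded link alphabet is studied, with no assumption of linearity. The networks considered have one link for each $t$-dimensional subspace of $\F_q^{ht}$ and one receiver for each spanning family of subspaces. For every fixed alphabet size, it is shown that no error-correcting code for these networks exceeds a maximum rank-distance code by more than a factor independent of $h$. It follows that, for large $h$, the network is solvable over a given alphabet if and only if the size of the alphabet is a power of $q^t$. Exponential separations are also obtained. One network has a binary linear solution but no solution over any odd alphabet of size below $2^{\Omega(h)}$. Another has a binary vector solution of dimension two but no scalar linear solution over any field of size below $2^{\Omega(h)}$. Both bounds are tight up to the constant in the exponent. Finally, it is determined exactly when one linear alphabet can replace another in every multicast network.
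\end{abstract}

\section{Introduction}

The subspace codes of K\"otter and Kschischang \cite{KK} protect a network without looking inside it. The nodes mix packets linearly over $\F_q$, and all redundancy is added at the source, typically by means of a rank-metric code \cite{SKK,SK}. If the min-cut is $h$ and the payload of a packet has $m\ge h$ symbols, then a code of rank distance $d$ carries $m(h-d+1)$ symbols. This meets the network Singleton bound of Yeung and Cai \cite{YC}. If $m<h$, however, the code carries only $h(m-d+1)$ symbols, which may be far fewer. One might blame this loss on the architecture, and expect it to disappear for a designer who knows the topology and may use any alphabet and any operations at the nodes.

In this paper we show that there are networks on which the loss does not disappear. We use a three-layer network $\cN(q,t,h)$ with min-cut $h$, whose links are labelled by the $t$-dimensional subspaces of $\F_q^{ht}$. For $t=1$, its receivers see every possible full-rank transfer matrix. Let $A(s,d)$ be the largest size of a code of distance $d$ for this network over an alphabet of size $s$. Put $Q=q^t$ and $m=\lfloor\log_Q s\rfloor$. Our main result is that, for $d\le m\le ht$,
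\begin{equation}\label{eq:main}
Q^{h(m-d+1)}\ \le\ A(s,d)\ \le\ 2^{s^{68}}\,Q^{h(m-d+1)}.
\end{equation}
The lower bound comes from the codes of Delsarte and Gabidulin \cite{De,Ga}. The upper bound holds for all codes. Its leading factor is enormous, but does not depend on $h$, so (\ref{eq:main}) determines the optimal rate for every fixed alphabet as $h\to\infty$.

The bound is of interest even when there are no errors. Every multicast network has a scalar linear solution over all sufficiently large fields \cite{LYC,KM}, but small alphabets behave irregularly. Solvability over one alphabet need not imply solvability over a larger one \cite{DFZ1}, and the same is true of linear solvability over fields \cite{SYLL}. Vector linear codes \cite{EF} can succeed where scalar codes over the same alphabet size fail \cite{SYLYL}. Using subspace codes, Etzion and Wachter-Zeh \cite{EWZ} built networks that have a vector solution of dimension $t$ over $\F_q$ but need a field of size $q^{\Omega(t^2)}$ for a scalar solution. In all such examples known to us, the alphabets shown to fail are bounded in size by a function of the alphabet that succeeds. We show that no such bound exists: an alphabet of size four can succeed where every field of size $2^{o(h)}$ fails.

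The closest earlier construction is the Kneser network of Cai, Chrisnata, Etzion, Schwartz and Wachter-Zeh \cite{CCESW}, from which ours is obtained by adding receivers. Alphabet sizes have also been forced to be powers of two in matroid representations and in networks with non-multicast demands \cite{Ma,DFZ2}. Those arguments rely on prescribed dependencies between symbols. In our networks the receivers prescribe none, and the linear structure must be found by other means.

The paper has the following plan.

Section~\ref{sec:net} defines the networks. Section~\ref{sec:codes} introduces a distance that governs decoding in them, and gives two examples of codes.

Section~\ref{sec:bounds} proves (\ref{eq:main}). We show that every large code contains a dense subcode on which each symbol almost determines the restriction of a linear functional. Fixing that functional divides the size of the subcode by about $Q^h$ at most, and effectively divides the alphabet by $Q$. The tools are familiar in additive combinatorics: an energy increment as in \cite{FK}, the Cauchy--Schwarz argument of Gowers \cite{Go}, and dependent random choice \cite{Go,FS}.

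Section~\ref{sec:alph} applies these results to solvability. It identifies the solvable alphabet sizes, proves the exponential separations, and gives a complete comparison of linear alphabets.

\section{Span Networks}\label{sec:net}

In a multicast network with $h$ messages, each message and each link symbol belongs to an alphabet $\Sigma$ of size $s\ge2$. A \emph{solution} is a choice of node operations that lets every receiver recover all $h$ messages. A solution is \emph{$(q',t')$-linear} if $\Sigma=\F_{q'}^{t'}$ and all operations are $\F_{q'}$-linear. It is \emph{scalar} if in addition $t'=1$.

Fix a prime power $q$ and integers $t\ge1$ and $h\ge2$, and put $Q=q^t$. Let $W$ be a vector space of dimension $ht$ over $\F_q$. Its dual $W^*$ has $Q^h$ elements. Let $\cL$ be the set of $t$-dimensional subspaces of $W$.

\begin{defi}
The \emph{span network} $\cN(q,t,h)$ has one source, and one relay for each $L\in\cL$, joined to the source by a single link. For each subset of $\cL$ whose members span $W$, it has a receiver joined to the corresponding relays.
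\end{defi}

Every spanning family has at least $h$ members, and a family forming a direct sum has exactly $h$. Thus the smallest min-cut is $h$. For $t=1$ the labels may be read as coding vectors, and a receiver is expected to decode whenever its coding vectors span $W$. This is the decoding condition of random linear network coding.

\section{Coding for Span Networks}\label{sec:codes}

\subsection{A Distance}

A relay has only one input, so nothing is lost by assuming that it forwards that input. A \emph{code} is therefore a nonempty set $\cC\subseteq\Sigma^{\cL}$, where $c(L)$ is the symbol that the codeword $c$ sends to relay $L$. The code is \emph{$(q',t')$-linear} if $\Sigma=\F_{q'}^{t'}$ and $\cC$ is an $\F_{q'}$-subspace.

\begin{defi}
The distance $d(c,c')$ is the codimension in $W$ of the span of $\{L\in\cL: c(L)=c'(L)\}$. The minimum distance $D(\cC)$ is the least distance between distinct codewords. For $d\ge1$, the largest size of a code with $D(\cC)\ge d$ is denoted by $A(s,d)$.
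\end{defi}

We will not need a triangle inequality for this distance. Some receiver confuses $c$ with $c'$ precisely when $d(c,c')=0$. Hence a solution is the same thing as a code with $|\cC|=s^h$ and $D(\cC)\ge1$.

\subsection{Error and Erasure Correction}

\begin{thm}
Let $t=1$. Every receiver can correct $z$ link errors and $\rho$ link erasures if and only if $2z+\rho<D(\cC)$.
\end{thm}

\begin{proof}
The labels on which $c$ and $c'$ agree span a space of dimension $h-d(c,c')$. So $c$ and $c'$ differ on at least $d(c,c')$ members of every basis, and on exactly that many members of some basis. Every receiver sees a basis, and each faulty link affects at most one of its symbols. This proves sufficiency. If $2z+\rho\ge d(c,c')$, faults on the source links can make $c$ and $c'$ identical on a basis, whatever the relays then do.
\end{proof}

\subsection{Examples of Codes}

\begin{exam}\label{ex:mrd}
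Let $s\ge Q^m$. A linear map $X:W\to\F_q^m$ defines the word $c_X(L)=X|_L$, whose symbols take at most $Q^m$ values. We have $d(c_X,c_Y)\ge\mathrm{rank}(X-Y)$. For $d\le m\le ht$, a maximum rank-distance code \cite{De,Ga} therefore gives
\[
A(s,d)\ge q^{ht(m-d+1)}=Q^{h(m-d+1)}.
\]
Taking all maps $X$ gives a solution for $s=Q^m$, for every $m\ge1$. For $m=1$ this solution is $(q,t)$-linear.
\end{exam}

For $t=1$, these are the lifted rank-metric codes of \cite{KK,SKK} with the packet headers removed. The headers are not needed, because each receiver knows its labels.

\begin{exam}\label{ex:rs}
Two words of a Reed--Solomon code of length $|\cL|$ and dimension $h$ agree on at most $h-1$ labels, and these cannot span $W$. So there is a scalar solution over every field of size at least $|\cL|$. By the bound on Gaussian coefficients in \cite{KK}, $|\cL|<4Q^{t(h-1)}$.
\end{exam}

\section{Bounds on Codes}\label{sec:bounds}

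\subsection{Preliminaries}

Throughout this section, $S$ is a code with $D(S)\ge1$. All random choices are uniform and independent. The letter $L$ denotes an element of $\cL$, and $\chi$ is a nontrivial additive character of $\F_q$. A subspace of codimension $d$ contains a random $L$ with probability at most $Q^{-d}$.

For distinct $c,c'\in S$, choose a nonzero functional $a(c,c')\in W^*$ such that
\begin{equation}\label{eq:a}
c(L)=c'(L)\quad\Longrightarrow\quad a(c,c')|_L=0.
\end{equation}
This is possible because $d(c,c')\ge1$. Put $a(c,c)=0$.

For a nonempty set $N\subseteq S$, let $\mu_N(L,\sigma)$ be the fraction of words $c\in N$ with $c(L)=\sigma$. We write $p_L(\sigma)=\mu_S(L,\sigma)$ and $\nu(N)=|N|/|S|$. For functions on $\cL\times\Sigma$ we use the norm $\|f\|^2=\E_L\sum_\sigma f(L,\sigma)^2$. The \emph{agreement} of $N$ is
\[
\kappa(N)=\|\mu_N\|^2=\Pr_{c,\tilde c\in N,\;L}\,[\,c(L)=\tilde c(L)\,].
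\]
Clearly $1/s\le\kappa(N)\le1$. If $D(S)\ge d$, then separating the pairs with $c=\tilde c$ gives the Plotkin-type bound
\begin{equation}\label{eq:plotkin}
\kappa(N)\le Q^{-d}+1/|N|.
\end{equation}
Our aim is to find large subcodes with greater and greater agreement, until (\ref{eq:plotkin}) applies.

\subsection{Stable Codes}

\begin{defi}
The code $S$ is \emph{$\eta$-stable} if $\nu(N)\|\mu_N-\mu_S\|\le\eta$ for every nonempty $N\subseteq S$.
\end{defi}

\begin{lem}\label{lem:stable}
Let $0<\eta<1$. Every code $S$ has an $\eta$-stable subcode $S_1$ with $\kappa(S_1)\ge\kappa(S)$ and $|S_1|\ge(\eta/2)^{1/\eta^2}|S|$.
\end{lem}

\begin{proof}
Suppose that $N$ violates stability, and let $N'=S\setminus N$. We have $\nu(N)(\mu_N-\mu_S)=-\nu(N')(\mu_{N'}-\mu_S)$, and each difference has norm at most $2$. So $\nu(N)$ and $\nu(N')$ are both at least $\eta/2$. Moreover,
\[
\nu(N)\kappa(N)+\nu(N')\kappa(N')\ \ge\ \kappa(S)+\nu(N)\|\mu_N-\mu_S\|^2\ \ge\ \kappa(S)+\eta^2.
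\]
Replace $S$ by whichever of $N$ and $N'$ has greater agreement. This can happen at most $1/\eta^2$ times.
\end{proof}

We will use stability in the following way. Put
\[
\Delta_N(L)=\nu(N)\Bigl(\sum_\sigma\bigl(\mu_N(L,\sigma)-p_L(\sigma)\bigr)^2\Bigr)^{1/2},
\]
with $\Delta_\emptyset=0$. If $S$ is $\eta$-stable, then $\E_L\Delta_N(L)^2\le\eta^2$. If no word of $N$ has the symbol $\sigma$ at $L$, then
\begin{equation}\label{eq:miss}
\nu(N)\,p_L(\sigma)\le\Delta_N(L).
\end{equation}

For $c'\in S$, let $w(c')=\E_L\,[1/p_L(c'(L))]$. Note that $w(c')\ge1$ and $\E_{c'}w(c')\le s$.

\begin{lem}\label{lem:popular}
Let $S$ be $\eta$-stable with $|S|\ge1/(2\eta)$. For all $c'\in S$ and $\varphi\in W^*$,
\[
\Pr_c[\,a(c,c')=\varphi\,]\le4\eta\,w(c').
\]
\end{lem}

\begin{proof}
If $\varphi=0$, the probability is $1/|S|\le2\eta$. Otherwise, let $N=\{c:a(c,c')=\varphi\}$. For at least half of all $L$ we have $\varphi|_L\ne0$. For such $L$, (\ref{eq:a}) shows that no word of $N$ has the symbol $c'(L)$ at $L$. Hence, by (\ref{eq:miss}) and the Cauchy--Schwarz inequality,
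\[
\tfrac12\,\nu(N)^{1/2}\le\E_L\Bigl(\frac{\Delta_N(L)}{p_L(c'(L))}\Bigr)^{1/2}\le\bigl(\eta\,w(c')\bigr)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Extracting a Linear Layer}

The functionals $a(c,c')$ were chosen separately for each pair. The next lemma shows that they are nevertheless related.

\begin{lem}\label{lem:box}
For random $c,c',c_1,c_2\in S$, the equation
\begin{equation}\label{eq:box}
a(c,c')-a(c,c_2)-a(c_1,c')+a(c_1,c_2)=0
\end{equation}
holds with probability at least $s^{-4}$.
\end{lem}

\begin{proof}
For $u\in W$, let $K_u(c,c')=\chi\bigl(a(c,c')(u)\bigr)$, and define $b_u\ge0$ by
\[
b_u^4=\E\,K_u(c,c')\,\overline{K_u(c,c_2)}\,\overline{K_u(c_1,c')}\,K_u(c_1,c_2).
\]
Two applications of the Cauchy--Schwarz inequality give
\[
\bigl|\E\,f(c)f(c')K_u(c,c')\bigr|\le b_u\,\E f^2
\]
for every real function $f$ on $S$. Choose an $L$ containing $u$, and let $f_\sigma$ be the indicator of $c(L)=\sigma$. By (\ref{eq:a}), $K_u(c,c')=1$ whenever $c(L)=c'(L)$. Therefore
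\[
\frac1s\le\sum_\sigma p_L(\sigma)^2=\sum_\sigma\E\,f_\sigma(c)f_\sigma(c')K_u(c,c')\le b_u\sum_\sigma p_L(\sigma)=b_u.
\]
By orthogonality of characters, the average of $b_u^4$ over $u\in W$ is the probability of (\ref{eq:box}).
\end{proof}

\begin{lem}\label{lem:layer}
Let $S$ be $\eta$-stable with $|S|\ge1/(2\eta)$, and put $\xi=10\eta s^9$. There are a subcode $S'$ with $\nu(S')\ge1/(2s^4)$ and a map $\theta:S'\to W^*$ with the following properties, where $c$ and $\tilde c$ are random in $S'$.
\begin{enumerate}
\item[(a)] $\|\mu_{S'}-\mu_S\|\le\xi/2$.
\item[(b)] $\Pr\bigl[\,c(L)=\tilde c(L)\text{ and }\theta(c)|_L\ne\theta(\tilde c)|_L\,\bigr]\le\xi$.
\item[(c)] $\E_L\sum_{y\in L^*}\bigl(r_L(y)-1/Q\bigr)^2\le\xi$, where $r_L(y)=\Pr_c[\,\theta(c)|_L=y\,]$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:box}, we may fix $c_1$ and $c_2$ so that (\ref{eq:box}) holds for at least a fraction $s^{-4}$ of the pairs $(c,c')$. Write $c\sim c'$ for these ordered pairs. Put
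\[
\theta(c)=a(c,c_2),\qquad\theta'(c')=a(c_1,c_2)-a(c_1,c').
\]
Then $c\sim c'$ means that $a(c,c')=\theta(c)-\theta'(c')$. In particular, if $c\sim c'$ and $c(L)=c'(L)$, then $\theta(c)|_L=\theta'(c')|_L$.

We will take $S'$ to be a set $\{c:c\sim c'\}$. To choose $c'$, we bound two probabilities over random $c,\tilde c,c'\in S$ and random $L$.

First, call $(c,\tilde c,L)$ \emph{bad} if $c(L)=\tilde c(L)$ but $\theta(c)|_L\ne\theta(\tilde c)|_L$. Let $N=\{c':c\sim c'\text{ and }\tilde c\sim c'\}$, which does not depend on $L$. If the triple is bad, then no word of $N$ has the symbol $c(L)$ at $L$. By (\ref{eq:miss}) and the Cauchy--Schwarz inequality,
\begin{align*}
\Pr[\,c\sim c',\ \tilde c\sim c',\ \text{bad}\,]
&\le\E\,\Delta_N(L)\,\frac{\mathbf 1[c(L)=\tilde c(L)]}{p_L(c(L))}\\
&\le\eta\Bigl(\E\,\frac{\mathbf 1[c(L)=\tilde c(L)]}{p_L(c(L))^2}\Bigr)^{1/2}\le\eta\sqrt s.
\end{align*}

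Second, if $c\sim c'$, $\tilde c\sim c'$ and $\theta(c)=\theta(\tilde c)$, then $a(c,c')=a(\tilde c,c')$. By Lemma~\ref{lem:popular}, this has probability at most $4\eta\,\E w(c')\le4\eta s$.

Let $\beta(c')$ be the sum of these two probabilities conditioned on $c'$, and let $\nu_{c'}=\nu(\{c:c\sim c'\})$. Then $\E\beta\le5\eta s$ and $\E\nu_{c'}^2\ge s^{-8}$. So some $c'$ satisfies
\[
\nu_{c'}^2-\beta(c')/\xi\ \ge\ s^{-8}/2.
\]
Let $S'=\{c:c\sim c'\}$ for this $c'$. Then $\nu(S')\ge1/(2s^4)$ and $\beta(c')\le\xi\,\nu(S')^2$. The latter inequality gives (b), and also gives $\Pr[\theta(c)=\theta(\tilde c)]\le\xi$ on $S'$.

The left side of (c) equals $\Pr[\theta(c)|_L=\theta(\tilde c)|_L]-1/Q$. A nonzero functional vanishes on $L$ with probability at most $1/Q$, so (c) follows. Finally, stability gives $\|\mu_{S'}-\mu_S\|\le2\eta s^4\le\xi/2$.
\end{proof}

Thus the symbol on a typical link almost determines $\theta(c)|_L$, which is almost uniform on $Q$ values. Fixing $\theta$ should then multiply the agreement by $Q$.

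\begin{lem}\label{lem:step}
Let $Q\le s$ and put $\Gamma=2^{s^{67}}$. If $|S|\ge\Gamma$, then $S$ has a subcode $T$ with
\[
|T|\ge\frac{|S|}{\Gamma Q^h}\qquad\text{and}\qquad\kappa(T)\ge Q\,\kappa(S)-\frac1{4s^2}.
\]
\end{lem}

\begin{proof}
Take $\eta=s^{-30}$ and $\varepsilon=1/(8s^2)$. Lemma~\ref{lem:stable} gives an $\eta$-stable subcode $S_1$, at the cost of a factor of at most $s^{31s^{60}}\le2^{s^{66}}$ in size. In particular $|S_1|\ge1/\eta$. Apply Lemma~\ref{lem:layer} to $S_1$, with $\xi=10s^{-21}$. By (a), $\kappa(S')\ge\kappa(S)-\xi$.

Let $\bar\kappa$ be the average agreement of the fibres of $\theta$ in $S'$, weighted by their sizes. For random $c\in S'$, put
\[
z_L(y)=\sum_\sigma\Pr[\,c(L)=\sigma,\ \theta(c)|_L=y\,]^2.
\]
Then $\sum_yz_L(y)\le1$, and (b) gives $\E_L\sum_yz_L(y)\ge\kappa(S)-2\xi$. Since $\theta(c)|_L$ is a function of $\theta(c)$, Jensen's inequality gives
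\[
\bar\kappa=\E_L\sum_\sigma\E_c\Pr[\,c(L)=\sigma\mid\theta\,]^2\ \ge\ \E_L\sum_{y:\,r_L(y)>0}\frac{z_L(y)}{r_L(y)}.
\]
For $r>0$ we have $1/r\ge Q-Q^2(r-1/Q)$. Using this and (c),
\[
\bar\kappa\ \ge\ Q\bigl(\kappa(S)-2\xi\bigr)-Q^2\sqrt\xi\ \ge\ Q\,\kappa(S)-2s^2\sqrt\xi\ \ge\ Q\,\kappa(S)-\varepsilon.
\]

There are at most $Q^h$ fibres, so those of size less than $\varepsilon|S'|/Q^h$ have total weight at most $\varepsilon$. Hence one of the other fibres, say $T$, has $\kappa(T)\ge\bar\kappa-\varepsilon$. The total loss in size is a factor of at most $2^{s^{66}}\cdot2s^4\cdot8s^2\cdot Q^h\le\Gamma Q^h$.
\end{proof}

\subsection{The Upper Bound}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $m=\lfloor\log_Qs\rfloor$ and $j=\max\{m-d+1,0\}$. Then
\[
A(s,d)\le2^{s^{68}}Q^{hj}.
\]
If $m\le ht$, then also $A(s,d)\ge Q^{hj}$.
\end{thm}

\begin{proof}
The lower bound is Example~\ref{ex:mrd}, or is trivial if $j=0$. For the upper bound, suppose that $D(\cC)\ge d$ and $|\cC|>\Gamma^{j+1}Q^{hj}$. If $j\ge1$ then $Q\le s$, so we may apply Lemma~\ref{lem:step} $j$ times. Starting from $\kappa(\cC)\ge1/s$, we obtain a subcode $T$ with $|T|>\Gamma$ and
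\[
\kappa(T)\ge Q^j\Bigl(\frac1s-\frac1{4s^2}\Bigr).
\]
Since $s+1\le Q^{m+1}$, we have $1/s\ge Q^{-(m+1)}+1/(2s^2)$. As $j\ge m+1-d$, it follows that $\kappa(T)\ge Q^{-d}+1/(4s^2)$. By (\ref{eq:plotkin}), $|T|\le4s^2$, which is a contradiction. Finally, $j+1\le s$, so $\Gamma^{j+1}\le2^{s^{68}}$.
\end{proof}

Consider $t=1$ and packets of $m\ge2z$ symbols over $\F_q$. As $h\to\infty$, correcting $z$ errors costs a fraction $2z/m$ of the min-cut, however the network is coded. The network Singleton bound would allow a cost of only $2z/h$.

\section{Solvable Alphabets}\label{sec:alph}

\subsection{Arbitrary Codes}

\begin{cor}\label{cor:sizes}
If $h>s^{69}$, then $\cN(q,t,h)$ has a solution over an alphabet of size $s$ if and only if $s$ is a power of $q^t$.
\end{cor}

\begin{proof}
Example~\ref{ex:mrd} covers the powers of $Q$. For any other $s$ we have $Q^m\le s-1$. Theorem~\ref{thm:main} with $d=1$ shows that a solution would satisfy $2^{h/s}\le(s/Q^m)^h\le2^{s^{68}}$.
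\end{proof}

In particular, for every bound $B$ there is a multicast network that has a binary linear solution, but has no solution over any alphabet of size at most $B$ other than the powers of two.

\subsection{Exponential Separations}

Much stronger bounds hold for the first step of the argument, because a solution is already very stable.

\begin{lem}\label{lem:indep}
Let $c$ be random in $S$. Suppose that, for each $L$, the symbol $c(L)$ is independent of $c(L')$ for all but a fraction at most $\eta^2$ of the labels $L'$. Then $S$ is $\eta$-stable.
\end{lem}

\begin{proof}
Given $N\subseteq S$, let $f=\mathbf 1_N-\nu(N)$ and $f_L=\E[f\mid c(L)]$. Put $X=\E_L\E_c f_L^2$. The quantity $\nu(N)(\mu_N(L,\sigma)-p_L(\sigma))$ is $p_L(\sigma)$ times the value of $f_L$ at $\sigma$. So $\nu(N)^2\|\mu_N-\mu_S\|^2\le X$.

Now $X=\E_c[f\cdot\E_Lf_L]$ and $|f|\le1$, so $X^2\le\E_{L,L'}\E_c\,f_Lf_{L'}$. Independent pairs contribute zero. For the remaining pairs, use $f_Lf_{L'}\le(f_L^2+f_{L'}^2)/2$. This gives $X^2\le\eta^2X$.
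\end{proof}

Let $\cC$ be a solution. Two labels with $L\cap L'=0$ extend to a direct sum of $h$ labels, and $\cC$ restricts bijectively to these. Hence $c(L)$ and $c(L')$ are independent and uniform. For a fixed $L$, the probability that $L\cap L'\ne0$ is at most $(Q-1)^2/(Q^h-1)\le Q^{2-h}$. Therefore
\begin{equation}\label{eq:eta}
\cC\text{ is $\eta$-stable with }\eta=Q^{1-h/2}.
\end{equation}
Applying stability to a single word gives $|\cC|\ge1/(2\eta)$.

We also need some notation for linear codes. Let $U$ be a $(q',t')$-linear code with $D(U)\ge1$, so that $s=(q')^{t'}$. We choose the functionals in (\ref{eq:a}) to depend only on differences, and write $a(c,c')=a(c-c')$.

Let $G_L\subseteq U^*$ be the space of linear functionals of the symbol $c(L)$. It has dimension at most $t'$, and $G_L^\perp=\{c:c(L)=0\}$. Consequently
\[
\kappa(U)=\E_L\,|G_L|^{-1}\qquad\text{and}\qquad w(0)\le s.
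\]
Fix a nontrivial additive character $\psi$ of $\F_{q'}$. For $g:U\to\mathbb C$ and $v\in U^*$, put $\hat g(v)=\E_c\,g(c)\psi(v(c))$. Then
\begin{equation}\label{eq:poisson}
\sum_{v\in G_L}\hat g(v)=\E\,[\,g(c)\mid c(L)=0\,].
\end{equation}

\begin{thm}\label{thm:exp}
Let $\cC$ be a solution of $\cN(q,t,h)$ over an alphabet of size $s$.
\begin{enumerate}
\item[(i)] If $Q$ does not divide $s$, then $s\ge Q^{(h-20)/26}$.
\item[(ii)] If $\cC$ is $(q',t')$-linear with $t'<t$, then $s\ge Q^{(h-2)/(4t+10)}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Suppose that $s<Q^{(h-20)/26}$. Apply Lemma~\ref{lem:layer} with $\eta$ as in (\ref{eq:eta}), and put $\zeta=\sqrt{3\xi}$. Our assumption gives $\zeta<1/(2s^2Q)$.

Write $p'=\mu_{S'}(L,\cdot)$. By (a), (b) and (c), there is an $L$ for which each of
\[
\sum_\sigma\Bigl(p'(\sigma)-\frac1s\Bigr)^2,\qquad
\Pr[\,c(L)=\tilde c(L),\ \theta(c)|_L\ne\theta(\tilde c)|_L\,],\qquad
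\sum_y\Bigl(r_L(y)-\frac1Q\Bigr)^2
\]
is at most $\zeta^2$. In particular $p'(\sigma)\ge1/(2s)$ for every $\sigma$.

Given $c(L)=\sigma$, let $g(\sigma)$ be a most likely value of $\theta(c)|_L$, and let $e_\sigma$ be the probability that a different value occurs. The middle quantity above is at least $\sum_\sigma p'(\sigma)^2e_\sigma$. Hence $\theta(c)|_L\ne g(c(L))$ with probability at most $2s\zeta^2\le\zeta$. For any $y\in L^*$, it follows that
\[
\Bigl|\frac{|g^{-1}(y)|}{s}-\frac1Q\Bigr|\le s\zeta+\zeta+\zeta<\frac1{sQ}.
\]
Thus $Q\,|g^{-1}(y)|=s$, and $Q$ divides $s$.

(ii) For $u\in W$, let $g_u(c)=\chi(a(c)(u))$, and put
\[
H(u)=\{v\in\cC^*:|\hat g_u(v)|\ge1/s\}.
\]
Parseval's identity gives $|H(u)|\le s^2$. If $u\in L$, then $g_u(c)=1$ whenever $c(L)=0$. So (\ref{eq:poisson}) shows that $G_L$ meets $H(u)$.

For a fixed $v$, Lemma~\ref{lem:popular} gives
\[
\E_u|\hat g_u(v)|^2\le\Pr[\,a(c)=a(\tilde c)\,]\le4\eta s.
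\]
Therefore $\Pr_u[v\in H(u)]\le4\eta s^3$.

Choose $u_0,\dots,u_{t'}\in W$ at random. Since $t'<t$, they lie in a common $L$, and we may pick $v_i\in G_L\cap H(u_i)$. Since $\dim G_L\le t'$, some $v_i$ lies in the span of $v_0,\dots,v_{i-1}$. Given $u_0,\dots,u_{i-1}$, at most $(s^2q')^i\le s^{2t'+1}$ vectors lie in such a span, over all choices of $v_0,\dots,v_{i-1}$ from their lists. A union bound gives
\[
1\le(t'+1)\,s^{2t'+1}\cdot4\eta s^3\le\eta\,s^{2t'+7}\le Q^{1-h/2}s^{2t+5}.\qedhere
\]
\end{proof}

Combining Theorem~\ref{thm:exp} with Examples~\ref{ex:mrd} and~\ref{ex:rs}, we obtain the following.

\begin{cor}
The network $\cN(2,1,h)$ has a scalar solution over $\F_2$. The smallest odd alphabet over which it has any solution has size between $2^{(h-20)/26}$ and $3\cdot2^h$.

The network $\cN(2,2,h)$ has a $(2,2)$-linear solution. The smallest field over which it has a scalar solution has size between $2^{(h-2)/9}$ and $16^h$.
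\end{cor}

\subsection{Linear Codes}

Corollary~\ref{cor:sizes} sees only the size of an alphabet. To compare linear alphabets of the same size, we need the map $\theta$ to be linear as well. We use the following known consequence of the Balog--Szemer\'edi--Gowers theorem and Ruzsa's theorem \cite{Go,Ru,Sa}.

\begin{quote}\itshape
For every prime $p$ and every $\delta>0$ there is a $\gamma>0$ with the following property. Let $a:G\to G'$ be a map between finite $\F_p$-spaces such that $a(x)+a(y)=a(z)+a(x+y-z)$ for at least $\delta|G|^3$ triples $(x,y,z)$. Then $a$ agrees with an $\F_p$-affine map on at least $\gamma|G|$ points.
\end{quote}

Suppose that $q$ and $q'$ are powers of the same prime $p$. Let $\K$ be the smallest field containing both $\F_q$ and $\F_{q'}$, and put $\tau=t\,[\K:\F_{q'}]$.

\begin{lem}\label{lem:linear}
For every $\varepsilon>0$ there is a constant $B$, independent of $h$, with the following property. Every $(q',t')$-linear code $U$ with $D(U)\ge1$ and $\dim U>B$ has a linear subcode $T$ with
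\[
\dim T\ge\dim U-h\tau-B\qquad\text{and}\qquad\kappa(T)\ge(q')^\tau\kappa(U)-\varepsilon.
\]
\end{lem}

\begin{proof}
Let $\pi>0$ be small. Below, limits are taken as $\pi\to0$, and are uniform in $h$ and $U$. We choose $\pi$ at the end, and then choose $B$.

\emph{Making the code stable.} Suppose that a nonzero $v\in U^*$ lies in $G_L$ for at least a fraction $\pi$ of all $L$. Replace $U$ by $\ker v$. This raises $\kappa$ by at least $\pi/s$, so it can happen at most $s/\pi$ times.

Afterwards, for each $L$, we have $G_L\cap G_{L'}=0$ for all but a fraction $s\pi$ of the labels $L'$. For such $L'$ the two symbols are independent. By Lemma~\ref{lem:indep}, $U$ is $\eta$-stable with $\eta=\sqrt{s\pi}$. If $B$ is large, then $|U|\ge1/(2\eta)$.

\emph{Finding an additive map.} By Lemma~\ref{lem:box}, the quoted result applies to $a:U\to W^*$ with $\delta=s^{-4}$. So there are an additive map $\theta:U\to W^*$ and a functional $\varphi$ such that
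\[
P=\{c:a(c)=\theta(c)+\varphi\}
\]
has density at least $\gamma$, where $\gamma$ depends only on $s$. On the part of $P$ in any one coset of $\ker\theta$, the function $a$ is constant. Lemma~\ref{lem:popular} therefore gives $|\theta(U)|\ge\gamma/(4\eta s)$.

Let $\Lambda$ be the span of those $v\in U^*$ with $|\hat{\mathbf 1}_P(v)|\ge\gamma/(2s)$. By Parseval's identity, $\dim\Lambda\le4s^2/\gamma$, a bound independent of $\pi$. Put $U_1=\Lambda^\perp$. Then $|\theta(U_1)|\to\infty$.

Call $L$ \emph{good} if $G_L\cap\Lambda=0$. All but a fraction $\pi|\Lambda|$ of the labels are good. For good $L$, (\ref{eq:poisson}) shows that $P$ has density at least $\gamma/2$ in $G_L^\perp$.

Let $L$ be good and $u\in L$. Write the character $c\mapsto\chi(\theta(c)(u))$ as $\psi(v_u(c))$ with $v_u\in U^*$. By (\ref{eq:a}), this character is constant on $P\cap G_L^\perp$. So (\ref{eq:poisson}) gives
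\[
\Bigl|\sum_{v\in G_L}\hat{\mathbf 1}_P(v+v_u)\Bigr|\ge\gamma/2,
\]
and hence $v_u\in G_L+\Lambda$. As this holds for every $u\in L$, we conclude that, for good $L$,
\begin{equation}\label{eq:factor}
c\in U_1\text{ and }c(L)=0\quad\Longrightarrow\quad\theta(c)|_L=0.
\end{equation}

\emph{Making the map semilinear.} Write $q'=p^b$. For $c\in U_1$, the additive map $\alpha\mapsto\theta(\alpha c)$ on $\F_{q'}$ has a unique expression as a linearized polynomial,
\[
\theta(\alpha c)=\sum_{i=0}^{b-1}\alpha^{p^i}\,\Theta_i(c),\qquad\Theta_i(c)\in\Hom_{\F_q}(W,\K).
\]
By uniqueness, each $\Theta_i$ is additive, satisfies $\Theta_i(\alpha c)=\alpha^{p^i}\Theta_i(c)$, and inherits (\ref{eq:factor}). Let $\Theta$ be the one with the largest image $Y=\Theta(U_1)$. Then $Y$ is an $\F_{q'}$-space, and $|Y|\ge|\theta(U_1)|^{1/b}\to\infty$.

We claim that $Y$ restricts onto $\Hom_{\F_q}(L,\K)$ with probability tending to $1$. It suffices to show this for the map $y\mapsto(y(u_1),\dots,y(u_t))\in\K^t$, where $u_1,\dots,u_t$ are random in $W$. Indeed, if this map is onto, then the $u_i$ are independent, and the span of random independent vectors is a random $L$.

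If the map is not onto, there is a nonzero $(\beta_1,\dots,\beta_t)\in\K^t$ with $\sum_i\Tr(\beta_iy(u_i))=0$ for all $y\in Y$. Here $\Tr$ is the trace to $\F_p$. Fix such a tuple and an index $i$ with $\beta_i\ne0$. Given the other vectors, $u_i$ is confined to one coset of the group
\[
W_0=\{u\in W:\Tr(\beta_iy(u))=0\text{ for all }y\in Y\}.
\]
The products of elements of $\F_q$ and $\F_{q'}$ span $\K$ over $\F_p$. So if $\F_qu\subseteq W_0$, then $y(u)=0$ for all $y\in Y$. The common kernel of $Y$ therefore has index at most $[W:W_0]^q$. Since $|Y|\to\infty$, it follows that $[W:W_0]\to\infty$. A union bound over the $|\K|^t$ tuples proves the claim.

\emph{Passing to the kernel.} Let $T=\ker\Theta$. Its codimension in $U_1$ is at most $h\tau$, because $|Y|\le|\K|^{ht}=(q')^{h\tau}$. Suppose that $L$ is good and that $Y$ restricts onto $\Hom_{\F_q}(L,\K)$. Then, on $U_1$, the restriction $\Theta(c)|_L$ is an additive function of $c(L)$ taking $(q')^\tau$ values. So the words of $T$ take at most $|G_L|/(q')^\tau$ values at $L$. Hence $\kappa(T)\ge(q')^\tau(\kappa(U)-o(1))$, and it remains to take $\pi$ small.
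\end{proof}

\begin{thm}
For prime powers $q,q'$ and positive integers $t,t'$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every multicast network with a $(q,t)$-linear solution has a $(q',t')$-linear solution.
\item[(ii)] The network $\cN(q,t,h)$ has a $(q',t')$-linear solution for infinitely many $h$.
\item[(iii)] The numbers $q$ and $q'$ are powers of the same prime, and $\tau$ divides $t'$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (iii). Given a $(q,t)$-linear solution, extend its scalars to $\K$ and then restrict them to $\F_{q'}$. The result is a $(q',\tau)$-linear solution, and $t'/\tau$ copies of it give (i). By Example~\ref{ex:mrd}, (i) implies (ii).

Assume (ii). By Corollary~\ref{cor:sizes}, $s=(q')^{t'}$ is a power of $Q$, so the characteristics agree. Suppose that $\tau$ does not divide $t'$, and let $j=\lfloor t'/\tau\rfloor$. A solution has dimension $ht'\ge hj\tau+h$. For large $h$ we may therefore apply Lemma~\ref{lem:linear} $j+1$ times, with $\varepsilon=1/(4s)$. We obtain a subcode whose agreement is at least
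\[
(q')^{(j+1)\tau}\Bigl(\frac1s-\frac1{4s}\Bigr)\ge\frac34\,q'>1,
\]
which is impossible.
\end{proof}

For example, $\F_2^{t'}$ can always replace $\F_2^t$ only when $t$ divides $t'$, and no field can always replace $\F_2^2$.

\section{Conclusions}

We have shown that, on span networks, linear mixing with a rank-metric outer code attains the best possible rate for every fixed alphabet as the min-cut grows. Neither nonlinear operations nor knowledge of the topology improves on it. The same argument shows that one linear alphabet can replace another in all multicast networks only when it can simulate it directly. It also shows that vector coding can reduce the symbol length from $\Theta(h)$ bits to two bits.

These results concern worst-case networks with many links. They do not improve the packing bounds for subspace codes with long packets. There is also a wide gap in the range of alphabets covered. Corollary~\ref{cor:sizes} applies only when $s<h^{1/69}$, whereas Example~\ref{ex:rs} needs $s$ exponential in $h$. Theorem~\ref{thm:exp} covers an exponential range, but for arbitrary codes it proves only that $q^t$ divides $s$. We do not know whether $s$ must be a power of $q^t$ throughout such a range.

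\end{document}
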